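\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Sh}{\mathcal S}
\newcommand{\bm}{\mathbf m}
\newcommand{\Park}{\mathrm{Park}}
\newcommand{\PF}{\mathrm{PF}}

\begin{document}
\title[Rational Shi regions and cores]{A bijection between dominant rational Shi regions and simultaneous core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fishel and Vazirani matched the dominant regions of the $m$-Shi arrangement with the partitions that are both $n$-cores and $(mn+1)$-cores. We replace $mn+1$ by an arbitrary $b$ coprime to $n$. We single out a hyperplane arrangement with $b^{n-1}$ regions and give an explicit bijection from $(n,b)$-cores to its dominant regions. For $b=mn+1$ we recover the $m$-Shi arrangement and the Fishel--Vazirani bijection. Separating hyperplanes count skew length, and walls produce the rational Narayana and Kreweras numbers. We also give rational Shi arrangements of types $B$ and $C$.
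\end{abstract}
\maketitle

\section{Introduction}

In this paper, we extend the main theorem of Fishel and Vazirani \cite{FV} from the pairs $(n,mn+1)$ to all coprime pairs $(n,b)$. Let $m_i$ be the number of integers strictly between $(i-1)b/n$ and $ib/n$. We call the collection of hyperplanes
$$v_i-v_j=k,\qquad 1\le i<j\le n,\quad -m_j<k\le m_i,$$
the \emph{rational Shi arrangement} $\Sh_{n,b}$, and we give a bijection from the partitions that are both $n$-cores and $b$-cores to its dominant regions.

Anderson \cite{And} showed that these partitions are counted by the rational Catalan number $\frac1{n+b}\binom{n+b}{n}$. The bijection of \cite{FV} has since been adapted to $b=mn-1$ and bounded regions \cite{FV2}, to type $C$ \cite{AHJ}, and to regions outside the dominant chamber \cite{Dav}. All of these results require $b\equiv\pm1$ modulo $n$. For general $b$, Gorsky, Mazin and Vazirani \cite{GMV}, Thiel \cite{Thi} and Sulzgruber \cite{Sul} work with a set of alcoves, the $b$-stable ones, as a substitute for the regions. To our knowledge, no arrangement had been identified to play the part of the Shi arrangement at this level of generality.

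The arrangement $\Sh_{n,b}$ plays that part in the following sense. It is the $m$-Shi arrangement when $b=mn+1$, and our bijection is then the one in \cite{FV}. The number of hyperplanes separating a dominant region from the fundamental alcove is the skew length of its core. The bijection extends to one between all $b^{n-1}$ regions and all $b$-stable alcoves. Counting dominant regions by their walls gives the rational Narayana and Kreweras numbers. One feature of \cite{FV} is lost: a core is no longer sent to the region containing its alcove. We prove that this is unavoidable for $b>n$ and $b\not\equiv\pm1$, whichever affine root hyperplanes one uses.

The idea is to attach a sequence of $n$ integers to each side. For a region we count separating hyperplanes, and for a core we count short hooks in $n$ of its rows. Both labelings are known to be injective, by \cite{BG} and by \cite{TW,MTW} respectively, and we include short proofs. What is new is that for exactly one choice of the $m_i$ the two labelings fit together, along with the consequences listed above.

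Section \ref{sec-Shi} fixes notation. Sections \ref{sec-labels} and \ref{sec-stable} treat the labels of regions and of alcoves, and Section \ref{sec-abacus} reads the second label from the abacus of a core. The main theorem is proved in Section \ref{sec-bij}. Section \ref{sec-alcoves} extends it to all regions and characterizes $\Sh_{n,b}$. Section \ref{sec-Narayana} contains the refined enumeration, and Section \ref{sec-types} turns to other root systems.

\section{The rational Shi arrangement and the affine symmetric group}
\label{sec-Shi}

\subsection{Notation}
Throughout, $n\ge2$ and $b\ge1$ are coprime, and $[n]=\{1,\dots,n\}$. Let $V=\R^n/\R(1,\dots,1)$, identified with the vectors whose entries sum to zero, and let $Q\subset V$ be the root lattice. For $i\ne j$ and $k\in\Z$ put
$$H_{ij}^k=\{v\in V\mid v_i-v_j=k\}.$$
A point on none of these hyperplanes is \emph{generic}, and the connected components of the set of generic points are the \emph{alcoves}. The dominant chamber is given by $v_1>\dots>v_n$, and the fundamental alcove $\A_0$ by $v_1>\dots>v_n>v_1-1$. A region of an arrangement is \emph{dominant} if it meets the dominant chamber.

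For $\bm=(m_1,\dots,m_n)\in\Z_{\ge0}^n$ let
$$\Sh(\bm)=\{H_{ij}^k\mid i<j,\ -m_j<k\le m_i\},\qquad M(r)=m_1+\dots+m_r.$$
When every $m_i$ equals $m$, this is the $m$-Shi arrangement. The family $\Sh(\bm)$ is not new. Up to a change of coordinates it belongs to the class studied by Bernardi and Goregaokar \cite{BG}, who credit a count of its regions to Bernardi and Douvropoulos. For positive $m_i$ it is a translate of an asymmetric Shi arrangement of Biswas, Prasad and Rani \cite{BPR}.

The arrangement $\Sh_{n,b}$ is the member of this family for which
\begin{equation}\label{eq-M}
M(r)=\lfloor rb/n\rfloor\quad(0\le r<n),\qquad M(n)=b-1.
\end{equation}
If $b=mn+s$ with $0<s<n$, then $s-1$ of the $m_i$ equal $m+1$ and the others equal $m$. So $\Sh_{n,b}$ lies between the $m$-Shi and $(m+1)$-Shi arrangements, and is the former when $s=1$. When $b>n$ it contains every $H_{ij}^0$, and its dominant regions lie inside the dominant chamber.

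\subsection{The affine symmetric group}
The group $\widehat S_n=S_n\ltimes Q$ permutes the alcoves simply transitively. Each alcove contains exactly one point $a/n$ such that $a\in\Z^n$ has distinct entries modulo $n$. We call $a$, which is defined up to adding a constant, the \emph{center} of the alcove. The center of $\A_0$ is $(0,-1,\dots,1-n)$, and $\widehat S_n$ permutes the points $a/n$.

For generic $v$ define an injection $P=P_v\colon\Z\to\R$ by
$$P(i+kn)=n(k-v_i)\qquad(i\in[n],\ k\in\Z).$$
It is defined up to an additive constant and satisfies $P(u+n)=P(u)+n$. It is increasing when $v\in\A_0$. When $v=a/n$ for a center $a$, it is a bijection $\Z\to\Z$.

Each affine root hyperplane can be written in exactly one way as $H_{ij}^k$ with $u=i+kn>j$. It separates $v$ from $\A_0$ if and only if $P(u)<P(j)$. Extend $\bm$ by $m_{u+n}=m_u$, and call a pair of integers $(j,u)$ \emph{relevant} if
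$$j<u<j+nm_u.$$
Then $H_{ij}^k$ belongs to $\Sh(\bm)$ exactly when $(j,u)$ is relevant. Indeed, relevance means $1\le k\le m_i$ if $i<j$, and $0\le k<m_i$ if $i>j$.

\section{Pak--Stanley labels}
\label{sec-labels}

Let $R$ be a region of $\Sh(\bm)$ and let $v\in R$ be generic. The \emph{label} $g(R)=(g_1,\dots,g_n)$ is defined by
$$g_j=\#\{u\mid (j,u)\text{ is relevant and }P_v(u)<P_v(j)\}.$$
It does not depend on $v$, and $\sum_jg_j$ is the number of hyperplanes of $\Sh(\bm)$ separating $R$ from $\A_0$. Let $\Park(\bm)$ be the set of $g\in\Z_{\ge0}^n$ such that every nonempty $U\subseteq[n]$ contains some $j$ with $g_j\le\sum_{i\notin U}m_i$.

The first part of the next proposition is due to Pak and Stanley \cite{Sta} for constant $\bm$. In general, surjectivity is due to Mazin \cite{Maz} and injectivity to Bernardi and Goregaokar \cite{BG}, whose construction of a preimage we follow.

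\begin{proposition}\label{prop-label}
\begin{enumerate}
\item The label is a bijection from the regions of $\Sh(\bm)$ to $\Park(\bm)$.
\item The labels of the dominant regions are the integer sequences with $0\le g_1\le\dots\le g_n$ and $g_j\le M(j-1)$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The integers $u\equiv i$ contribute at most $m_i$ to $g_j$, and contribute nothing unless $v_i>v_j$. Choosing $j\in U$ with $v_j$ largest shows that $g(R)\in\Park(\bm)$.

Suppose that generic points in two different regions have the same label, and let $P,P'$ be their functions. Some relevant pair is ordered differently by $P$ and $P'$. Since $d=P'-P$ is $n$-periodic, we may choose such a pair $(j,u)$ with $j\in[n]$ and $|d(u)-d(j)|$ maximal. Say $P(u)<P(j)$ and $P'(u)>P'(j)$. As the $j$th entries of the labels agree, there is a relevant pair $(j,u')$ with $P(u')>P(j)$ and $P'(u')<P'(j)$. Then $u$ and $u'$ are ordered differently by $P$ and $P'$. In increasing order they form a relevant pair, because the smaller one exceeds $j$. But $d(u)>d(j)>d(u')$, which contradicts maximality.

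Now let $g\in\Park(\bm)$. We choose the coordinates of a generic point from largest to smallest. Let $U$ be the set of indices not yet treated. For $j\in U$ and $y\in\R$, let $c_j(y)$ count the relevant pairs $(j,i+kn)$ with $i\in[n]\setminus U$ and $v_i-k>y$. We maintain a number $y$, below all coordinates chosen so far, with $c_j(y)\le g_j$ for all $j\in U$. As $y$ decreases, each $c_j(y)$ grows in unit steps to $\sum_{i\notin U}m_i$. So we can lower $y$, keeping all the inequalities, until one of them is an equality and $y$ differs from no chosen coordinate by an integer. Take the least $j$ with equality, set $v_j=y$, remove $j$ from $U$, and lower $y$ slightly. This raises $c_{j'}(y)$ by at most $1$, and only for $j'<j$, so the inequalities persist. Later coordinates are smaller than $v_j$ and do not affect the $j$th entry of the label. The resulting point has label $g$, which proves (1).

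If $v$ is dominant, then
\begin{equation}\label{eq-dom}
g_j=\#\{(i,k)\mid 1\le k\le m_i,\ v_i-k>v_j\},
\end{equation}
and only $i<j$ can occur. So the label satisfies the conditions in (2). Conversely, let $g$ satisfy them and suppose $v_1>\dots>v_{j-1}$ have been chosen. Exactly $g_{j-1}$ of the $M(j-1)$ distinct numbers $v_i-k$ with $i<j$ and $1\le k\le m_i$ exceed $v_{j-1}$. Hence there is a generic choice of $v_j<v_{j-1}$ that is exceeded by exactly $g_j$ of them.
\end{proof}

Recall from \cite{ALW} the set of \emph{rational parking functions}
$$\PF_{n,b}=\bigl\{f\in\{0,\dots,b-1\}^n\bigm| \#\{j\mid f_j<t\}\ge tn/b\text{ for }0\le t\le b\bigr\}.$$
Let $D_{n,b}$ be the set of its weakly increasing members, the \emph{rational Dyck paths}. These are the sequences $0\le f_1\le\dots\le f_n$ with $f_j\le(j-1)b/n$, and there are $\frac1{n+b}\binom{n+b}n$ of them. Comparing with \eqref{eq-M} gives the following.

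\begin{corollary}\label{cor-dom}
The label is a bijection from the dominant regions of $\Sh_{n,b}$ to $D_{n,b}$.
\end{corollary}

\section{$b$-stable alcoves}
\label{sec-stable}

Let $\A$ be an alcove with center $a$, and let $P=P_{a/n}$. We say that $\A$ is \emph{$b$-stable} if there are no integers $j<u$ with $P(j)-P(u)=b$. The alcove $w^{-1}\A_0$ is $b$-stable exactly when $w\A_0$ lies in the \emph{Sommers region}, a simplex congruent to $b\overline{\A_0}$. In particular there are $b^{n-1}$ such alcoves \cite[Proposition 1.1]{GMV}. For $b=mn+1$ they are the minimal alcoves of the $m$-Shi regions \cite[Theorem 7.1]{FV}.

Following \cite{GMV}, define $f(\A)=(f_1,\dots,f_n)$ by
$$f_j=\#\{u>j\mid 0<P(j)-P(u)<b\}.$$

\begin{claim}\label{claim-Fuss}
If $b=mn+1$, then $f(\A)$ is the label of the region of $\Sh_{n,b}$ containing $\A$.
\end{claim}

\begin{proof}
Fix $j$ and a residue class modulo $n$ not containing $j$. Suppose $\kappa$ of its elements $u>j$ have $P(u)<P(j)$. They are its first $\kappa$ elements after $j$, so $\min(\kappa,m)$ of them give relevant pairs. The differences $P(j)-P(u)$ form a progression of step $n$ whose least term lies strictly between $0$ and $n$, so $\min(\kappa,m)$ of them are less than $mn+1$.
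\end{proof}

The next result was conjectured in \cite{GMV} and proved by McCammond, Thomas and Williams \cite{MTW}. The proof below is a condensed form of their contraction argument.

\begin{proposition}[McCammond--Thomas--Williams]\label{prop-MTW}
The map $f$ is a bijection from the $b$-stable alcoves to $\PF_{n,b}$.
\end{proposition}

\begin{proof}
Let $\A$ be $b$-stable. The set $Z_j=\{P(u)\mid u\ge j\}$ is bounded below, contains all large integers, and is closed under adding $b$. Let $z^j=(z^j_0<\dots<z^j_{b-1})$ list its least elements in the residue classes modulo $b$. One of them is $P(j)$, since $P(j)-b\notin Z_j$. A class has its least element below $P(j)$ exactly when it contains an element of $Z_j$ strictly between $P(j)-b$ and $P(j)$. Hence $P(j)=z^j_{f_j}$, and $z^{j+1}$ comes from $z^j$ by adding $b$ to the entry of index $f_j$ and sorting. Also $z^{n+1}=z^1+(n,\dots,n)$.

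The sum of the first $t$ entries is unchanged by step $j$ if $f_j\ge t$, and grows by at most $b$ otherwise. Over the $n$ steps it grows by $tn$. So $f(\A)\in\PF_{n,b}$.

Suppose a second $b$-stable alcove, with function $P'$ and vectors $y^j$, has the same image. Adding $b$ to the same entry of $z^j$ and $y^j$ preserves their Euclidean distance. Each vector has distinct entries, so by the rearrangement inequality sorting strictly decreases the distance, unless the same permutation sorts both. Since $z^{n+1}-y^{n+1}=z^1-y^1$, the same permutation sorts both at every step. Thus there is a permutation $\sigma$ such that, in both processes, the entry that starts at index $t$ ends at index $\sigma(t)$, having gained the same multiple of $b$. It follows that
$$z^1_{\sigma(t)}-y^1_{\sigma(t)}=z^1_t-y^1_t,\qquad z^1_{\sigma(t)}+n\equiv z^1_t\pmod b.$$
By coprimality $\sigma$ is a $b$-cycle, so all entries of all the $z^j-y^j$ are equal. Therefore $P-P'$ is constant and the two alcoves coincide. Finally, $\PF_{n,b}$ also has $b^{n-1}$ elements; see \cite{ALW} or Claim \ref{claim-cycle}.
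\end{proof}

\section{Core partitions and short hooks}
\label{sec-abacus}

We recall the abacus, referring to \cite{JK} and \cite[Section 5]{FV} for details. Up to a common shift, the \emph{beads} of a partition $\lambda$ are the negative integers together with the hook lengths of its first column. All other integers are \emph{gaps}. The boxes of $\lambda$ correspond to the pairs consisting of a bead $p$ and a gap $q<p$. The bead determines the row, and the hook length is $p-q$. So $\lambda$ is a $t$-core if and only if its beads are closed under subtracting $t$.

Let $\lambda$ be an $n$-core, and let $p_1<\dots<p_n$ be its \emph{last beads}, the largest beads in the $n$ residue classes modulo $n$. Define
$$f_j(\lambda)=\#\{\text{boxes of hook length less than $b$ in the row of $p_j$}\},$$
where the row is empty if no gap precedes $p_j$. For an $(n,b)$-core, $\sum_jf_j(\lambda)$ is by definition the \emph{skew length} of Armstrong, Hanusa and Jones \cite{AHJ}. The map $\lambda\mapsto f(\lambda)$ is a form of the zeta map, first inverted by Thomas and Williams \cite{TW}.

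Write $\lambda=w\emptyset$ with $w\in\widehat S_n$ of minimal length, and put $\A(\lambda)=w^{-1}\A_0$. As in \cite[Section 6]{FV}, this is a bijection from $n$-cores to dominant alcoves. If $\gamma=w(0)$, the last beads of $\lambda$ are the numbers $n\gamma_i+i-1$.

\begin{proposition}\label{prop-core}
An $n$-core $\lambda$ is a $b$-core if and only if $\A(\lambda)$ is $b$-stable. In that case $f(\lambda)=f(\A(\lambda))$, and this sequence lies in $D_{n,b}$.
\end{proposition}

\begin{proof}
The map $w^{-1}$ is translation by $-\gamma$ followed by a permutation of the coordinates. So the center of the dominant alcove $\A(\lambda)$ is $(-p_1,\dots,-p_n)$. Thus $P(j)=p_j$ for $j\in[n]$, and the gaps are the $P(u)$ with $u>n$. If $j\in[n]$, $u>j$ and $P(u)<P(j)$, then $u>n$. Hence the positive differences $P(j)-P(u)$ with $u>j$ are the hook lengths in the row of $p_j$.

This gives $f(\lambda)=f(\A(\lambda))$. It also shows that $\A(\lambda)$ is $b$-stable exactly when every $p_j-b$ is a bead. As the beads are the $p_j-kn$ with $k\ge0$, this says that $\lambda$ is a $b$-core. In that case the gaps are closed under adding $b$, so $f_j(\lambda)$ counts the classes modulo $b$ whose least gap is below $p_j$. This number weakly increases with $j$, and $f(\lambda)\in\PF_{n,b}$ by Proposition \ref{prop-MTW}.
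\end{proof}

\section{The bijection between cores and regions}
\label{sec-bij}

We can now match the two labels.

\begin{theorem}\label{thm-main}
Let $n$ and $b$ be coprime. For each $(n,b)$-core $\lambda$ there is a unique region $\Phi(\lambda)$ of $\Sh_{n,b}$ with label $f(\lambda)$.
\begin{enumerate}
\item The map $\Phi$ is a bijection from the $(n,b)$-cores to the dominant regions of $\Sh_{n,b}$.
\item The number of hyperplanes of $\Sh_{n,b}$ separating $\Phi(\lambda)$ from $\A_0$ is the skew length of $\lambda$.
\item If $b=mn+1$, then $\Sh_{n,b}$ is the $m$-Shi arrangement and $\Phi(\lambda)$ is the region containing $\A(\lambda)$. So $\Phi$ is the bijection of \cite[Theorem 6.1]{FV}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop-MTW} and \ref{prop-core}, $\lambda\mapsto f(\lambda)$ is an injection from the $(n,b)$-cores to $D_{n,b}$. Both sets have $\frac1{n+b}\binom{n+b}n$ elements \cite{And}, so it is a bijection. Corollary \ref{cor-dom} now gives the existence of $\Phi(\lambda)$ and part (1), and Proposition \ref{prop-label} gives uniqueness. Summing the entries of the label gives (2). Part (3) is Claim \ref{claim-Fuss}.
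\end{proof}

\begin{example}\label{ex-57}
For $(n,b)=(5,7)$ we have $\bm=(1,1,2,1,1)$. So $\Sh_{5,7}$ is the Shi arrangement together with $H_{34}^2$, $H_{35}^2$, $H_{13}^{-1}$ and $H_{23}^{-1}$. It has $66$ dominant regions. The core $\lambda=(6,2,1,1,1,1)$ has last beads $-5,2,3,4,11$, whose rows have hook lengths
$$\emptyset,\quad\{2\},\quad\{3\},\quad\{4\},\quad\{11,6,4,3,2,1\}.$$
Hence $f(\lambda)=(0,1,1,1,5)$. By \eqref{eq-dom}, $\Phi(\lambda)$ is the part of the dominant chamber where $v_1-v_2>1$, $v_2-v_4<1$ and $v_3-v_5>2$.
\end{example}

In this example $\Phi(\lambda)$ does not contain $\A(\lambda)$, whose center is $(16,9,8,7,0)$. No other choice of arrangement would repair this.

\begin{proposition}\label{prop-nogo}
Suppose $b>n$ and $b\not\equiv\pm1\pmod n$. There is no set $\mathcal H$ of hyperplanes $H_{ij}^k$ such that each dominant region of $\mathcal H$ contains $\A(\lambda)$ for exactly one $(n,b)$-core $\lambda$.
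\end{proposition}

\begin{proof}
Suppose $\mathcal H$ exists, and write $b=mn+s$ with $m\ge1$ and $2\le s\le n-2$. A dominant alcove with center $a$ is $b$-stable if and only if no difference $a_i-a_j$ lies in $\{b+n,b+2n,\dots\}$. Consider the centers
\begin{gather*}
((m+2)n+1,\ 2n-1,2n-2,\dots,n+2,\ 0),\\
((m+2)n,\ 2n-1,2n-2,\dots,n+2,\ 1).
\end{gather*}
In both, $a_1-a_n\equiv\pm1$ and all other differences are less than $b+n$. So both alcoves are $b$-stable. Only $H_{1n}^{m+2}$ separates them, so it belongs to $\mathcal H$. Likewise the alcoves with centers
$$(n+1,\ n-1,n-2,\dots,2,\ 0),\qquad(n+2,\ n+1,\ n-1,\dots,3,\ 0)$$
are $b$-stable and are separated only by $H_{2n}^1$, so $H_{2n}^1\in\mathcal H$.

Some dominant region of $\mathcal H$ therefore satisfies $v_1-v_n>m+2$ and $v_2-v_n<1$. A dominant alcove in it has $a_1-a_j>(m+1)n>b$ for all $j>1$. One of these differences is congruent to $b$ modulo $n$, so the alcove is not $b$-stable. This region contains the alcove of no $(n,b)$-core, a contradiction.
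\end{proof}

\section{A bijection on alcoves}
\label{sec-alcoves}

Outside the dominant chamber the two sets of labels differ, since $\Park(\bm)$ need not be symmetric under $S_n$. They agree in the finite torus
$$T=(\Z/b\Z)^n/\langle(1,\dots,1)\rangle\cong Q/bQ$$
of \cite{Hai}, by the following two instances of the cycle lemma.

\begin{claim}\label{claim-cycle}
Suppose $M(n)=b-1$. Each of $\Park(\bm)$ and $\PF_{n,b}$ contains exactly one representative of every element of $T$.
\end{claim}

\begin{proof}
Taking $U$ to be a singleton shows that $\Park(\bm)\subseteq\{0,\dots,b-1\}^n$. A sequence $g$ in this cube lies in $\Park(\bm)$ if and only if
$$\sum_{i:\,g_i<t}m_i\ge t\qquad(0\le t<b).$$
For one direction take $U=\{j\mid g_j\ge t\}$ when it is nonempty; for the other take $t=\min_{j\in U}g_j$. The condition says that the $b$ integers $-1+\sum_{i:\,g_i=t}m_i$, whose total is $-1$, have nonnegative proper partial sums. Adding a constant to $g$ modulo $b$ rotates these integers. Exactly one rotation works, namely the one starting just after the first minimum of the partial sums.

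For $\PF_{n,b}$ use the numbers $\#\{j\mid f_j=t\}-n/b$, whose total is $0$. Their $b$ partial sums are distinct by coprimality, so exactly one rotation makes all partial sums nonnegative.
\end{proof}

The first part of the next theorem extends \cite[Theorem 7.1]{FV}. The second shows that the choice \eqref{eq-M} is forced.

\begin{theorem}\label{thm-all}
\begin{enumerate}
\item For each $b$-stable alcove $\A$ there is a unique region $\Psi(\A)$ of $\Sh_{n,b}$ whose label equals $f(\A)$ in $T$. The map $\Psi$ is a bijection onto the set of all regions, so there are $b^{n-1}$ regions. We have $\Psi(\A(\lambda))=\Phi(\lambda)$, and $\Psi(\A)\supseteq\A$ when $b=mn+1$.
\item Suppose $M(n)=b-1$. The labels of the dominant regions of $\Sh(\bm)$ represent each $S_n$-orbit on $T$ exactly once if and only if $\bm$ is given by \eqref{eq-M}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{prop-label}, \ref{prop-MTW} and \ref{prop-core} and Claims \ref{claim-cycle} and \ref{claim-Fuss}.

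The set $\PF_{n,b}$ is stable under $S_n$, so by Claim \ref{claim-cycle} the set $D_{n,b}$ represents each orbit once. With Corollary \ref{cor-dom} this proves one direction of (2). For the other, let $e_j=\lfloor(j-1)b/n\rfloor$ and let $g$ be a dominant label of $\Sh(\bm)$ in the orbit of $e$. Then $g$ arises from $e$ by subtracting a constant modulo $b$ and sorting. Since $g_1=0$, the constant is $\lfloor rb/n\rfloor$ for some $0\le r<n$. Taking the least such $r$, we get
$$M(j-1)\ge g_j=\lfloor(r+j-1)b/n\rfloor-\lfloor rb/n\rfloor\ge e_j.$$
So every element of $D_{n,b}$ is a dominant label, and by hypothesis there can be no others. In particular $(M(0),\dots,M(n-1))\in D_{n,b}$, which forces $M(j-1)=e_j$ for all $j$.
\end{proof}

\section{Narayana and Kreweras numbers}
\label{sec-Narayana}

In this section $b>n$, so that all $m_i$ are positive. A \emph{top floor} of a dominant region $R$ of $\Sh_{n,b}$ is a hyperplane $H_{ij}^{m_i}$, $i<j$, that contains a wall of $R$ and separates $R$ from $\A_0$. Let $\pi(R)$ be the finest set partition of $[n]$ in which $i$ and $j$ share a block for every top floor $H_{ij}^{m_i}$. For $b=mn+1$, counting regions by top floors gives the $m$-Narayana numbers of \cite{Ath} and \cite[Section 8]{FV}.

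We encode regions by words, adapting \cite{AL,Ber}. A \emph{sketch} is a linear order $\prec$ on the \emph{letters} $(i,k)$, where $i\in[n]$ and $0\le k\le m_i$, such that
\begin{enumerate}
\item[(a)] $(1,0)\prec\dots\prec(n,0)$, and $(i,k)\prec(i,k+1)$ for $k<m_i$;
\item[(b)] for $k<m_i$ and $l<m_j$, we have $(i,k)\prec(j,l)$ if and only if $(i,k+1)\prec(j,l+1)$.
\end{enumerate}
The letters $(i,0)$ are called \emph{heads}. A generic dominant point $v$ gives a sketch by listing the letters in decreasing order of $v_i-k$.

\begin{proposition}\label{prop-sketch}
This construction is a bijection from dominant regions to sketches. The hyperplane $H_{ij}^{m_i}$ is a top floor of $R$ if and only if $(j,0)$ immediately follows $(i,m_i)$ in the sketch of $R$.
\end{proposition}

\begin{proof}
An initial segment of a sketch determines the next letter, once we know whether that letter is a head. If so, it is the first unused head. If not, then by (b) it is $(i,k+1)$, where $(i,k)$ is the earliest letter of the segment for which $(i,k+1)$ exists and is unused. A sketch is therefore determined by the numbers $g_j$ of non-heads preceding $(j,0)$. By (a) we have $g\in D_{n,b}$, and for the sketch of $v$ the sequence $g$ is the label \eqref{eq-dom}. The first statement now follows from Corollary \ref{cor-dom}.

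Suppose $H_{ij}^{m_i}$ is a top floor. Take a point of that wall lying on no other affine root hyperplane. There, $(i,m_i)$ and $(j,0)$ are the only letters with value $v_j$. So at nearby points of $R$ the second immediately follows the first.

Conversely, suppose $(j,0)$ immediately follows $(i,m_i)$. Then $i<j$. These two letters are never compared in (a) or (b), so exchanging them gives another sketch. Its region is separated from $R$ by $H_{ij}^{m_i}$ alone, so this hyperplane contains a wall of $R$. Moreover $v_i-v_j>m_i$ on $R$.
\end{proof}

\subsection{A refinement}
The numbers in the next theorem are the rational Kreweras and Narayana numbers of \cite{ARW}.

\begin{theorem}\label{thm-Kreweras}
Suppose $\sum_i ir_i=n$ and $K=\sum_ir_i$. The number of dominant regions $R$ of $\Sh_{n,b}$ for which $\pi(R)$ has $r_i$ blocks of size $i$ for every $i$ is
$$\frac{(b-1)!}{(b-K)!\,r_1!\cdots r_n!}.$$
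The number of dominant regions with exactly $k$ top floors is
$$N_{n,b}(k)=\frac1b\binom{b}{n-k}\binom{n-1}{k}.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop-sketch}, the top floors link each block of $\pi(R)$ into an increasing chain. So a region with $K$ blocks has $n-K$ top floors.

Call a letter $(i,k)$ \emph{open} if $k<m_i$, and number the open letters $1,\dots,b-1$ in their order in the sketch of $R$. An index $j>1$ is least in its block exactly when $(j,0)$ immediately follows an open letter. If this is the $t$th open letter, we say that the block \emph{starts at $t$}. The block of $1$ starts at $0$. Let $\ell_t$ be the size of the block starting at $t$, or $0$ if there is none. Then $\ell(R)=(\ell_0,\dots,\ell_{b-1})$ is a weak composition of $n$.

Fix $1\le t<b$, and let $(1,0),\dots,(r,0)$ be the heads that occur no later than the $t$th open letter. Their blocks start before $t$, so $r\le\ell_0+\dots+\ell_{t-1}$. The first $t$ open letters have first index at most $r$, so $t\le M(r)\le rb/n$. Hence
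\begin{equation}\label{eq-ell}
\ell_0+\dots+\ell_{t-1}\ge tn/b\qquad(1\le t<b).
\end{equation}

We can rebuild the sketch from $\ell(R)$ letter by letter, since we need only know at each step whether a head comes next. A head follows the $t$th open letter exactly when $\ell_t>0$. A head follows $(i,m_i)$ exactly when the block of $i$, which started at some $t$, has so far received fewer than $\ell_t$ elements. So $R\mapsto\ell(R)$ is injective.

The weak compositions satisfying \eqref{eq-ell} record the multiplicities of the entries in the members of $D_{n,b}$. By Corollary \ref{cor-dom} they are as numerous as the dominant regions, so each occurs exactly once. As in Claim \ref{claim-cycle}, exactly one of the $b$ rotations of any weak composition of $n$ into $b$ parts satisfies \eqref{eq-ell}. Both formulas follow on counting all weak compositions with the required nonzero parts and dividing by $b$.
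\end{proof}

\begin{example}
For the arrangement of Example \ref{ex-57} we get $66=3+20+30+12+1$. For $(n,b)=(3,7)$ we get $12=5+6+1$, as in \cite{FV}.
\end{example}

\section{Other root systems}
\label{sec-types}

In types $B$ and $C$ it suffices to treat long and short roots differently. Let $\Delta$ be an irreducible crystallographic root system of rank $r$, with Weyl group $W$, coroot lattice $Q^\vee$, Coxeter number $h$ and exponents $e_1,\dots,e_r$. Put $\widehat W=W\ltimes Q^\vee$. We regard an affine root $\alpha+k\delta$ as the function $v\mapsto\alpha(v)+k$, and call it positive if it is positive on $\A_0$. The simple affine roots satisfy $\sum_{i=0}^rc_i\alpha_i=\delta$ with $c_0=1$.

Let $\mu\colon\Delta\to\Z_{>0}$ be $W$-invariant, and set $\mu(\alpha+k\delta)=\mu(\alpha)$. Let $\Sh(\mu)$ consist of the hyperplanes $\alpha(v)=k$ with $\alpha\in\Delta^+$ and $-\mu(\alpha)<k\le\mu(\alpha)$. Put
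$$b(\mu)=1+\sum_{i=0}^rc_i\mu(\alpha_i),\qquad
\Sigma_\mu=\{v\mid\alpha_i(v)\ge-\mu(\alpha_i)\text{ for }0\le i\le r\}.$$
Abe and Terao \cite{AT} counted all regions of $\Sh(\mu)$. For constant $\mu$ the next proposition goes back to \cite{Shi,Ath}; see also \cite{FV,Thi}.

\begin{proposition}\label{prop-mu}
Sending $w\A_0$ to the region containing $w^{-1}\A_0$ is a bijection from the alcoves in $\Sigma_\mu$ to the regions of $\Sh(\mu)$. Through $w\mapsto w(0)$, the dominant regions correspond to $Q^\vee\cap\Sigma_\mu$.
\end{proposition}

\begin{proof}
Call an affine root $\beta$ \emph{high} if $\beta-\mu(\beta)\delta$ is positive. The high roots are the positive roots whose hyperplanes are not in $\Sh(\mu)$. Draw an arrow $x\to xs_i$ in $\widehat W$ whenever $-x\alpha_i$ is high. Arrows decrease length, and the connected components of this graph correspond to the regions of $\Sh(\mu)$.

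Suppose $\beta=-x\alpha_i$ and $\beta'=-x\alpha_j$ are both high, with $i\neq j$. Then $x$ is the longest element of the finite coset $x\langle s_i,s_j\rangle$. The two descending paths from $x$ to the shortest element of the coset cross the hyperplanes of $\beta$, of $\beta'$, and of roots $p\beta+q\beta'$ with $p,q\ge1$. Each of the last is conjugate to $\beta$ or $\beta'$. So $\mu(p\beta+q\beta')\le p\mu(\beta)+q\mu(\beta')$, and $p\beta+q\beta'$ is high. Both paths thus consist of arrows, and by the diamond lemma each component has a unique sink. An element $x$ is a sink exactly when every $x(\alpha_i+\mu(\alpha_i)\delta)$ is positive, that is, when $x^{-1}\A_0\subseteq\Sigma_\mu$.

The alcove $w^{-1}\A_0$ is dominant exactly when $w$ is shortest in $wW$. Then no hyperplane through $w(0)$ separates $w\A_0$ from $\A_0\subseteq\Sigma_\mu$. So $w\A_0\subseteq\Sigma_\mu$ if and only if $w(0)\in\Sigma_\mu$.
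\end{proof}

\begin{corollary}\label{cor-BC}
Let $\Delta$ have type $B_r$ or $C_r$, and let $b=mh+s$ be coprime to $h=2r$, with $m\ge1$ and $0<s<h$. Put $\mu=m$ on the roots $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$, and $\mu=m+(s-1)/2$ on the others. Then $\Sh(\mu)$ has $b^r$ regions, of which $\prod_i(b+e_i)/(1+e_i)$ are dominant. In type $C_r$ the dominant regions are in bijection with the self-conjugate $(2r,b)$-cores.
\end{corollary}

\begin{proof}
The $c_i$ belonging to the two kinds of roots sum to $2r-2$ and $2$ respectively, so $b(\mu)=b$. Hence $\Sigma_\mu=b\overline{\A_0}-\omega$, where $\omega$ is the coweight with $\alpha_i(\omega)=\mu(\alpha_i)$ for $i\ge1$. Since $b$ is odd and $Q^\vee$ has index $2$ in the coweight lattice, $(1-b)\omega\in Q^\vee$. Translation by this vector carries $\Sigma_\mu$ to $b(\overline{\A_0}-\omega)$, which is $b$ times a closed alcove. An element of $W\ltimes bQ^\vee$ carries this in turn to $b\overline{\A_0}$. So $\Sigma_\mu$ is $\widehat W$-conjugate to $b\overline{\A_0}$. That simplex contains $b^r$ alcoves and $\prod_i(b+e_i)/(1+e_i)$ points of $Q^\vee$ \cite[Section 7.4]{Hai}, and Proposition \ref{prop-mu} gives both counts.

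A $2r$-core is a $b$-core exactly when all affine roots of height $b$ are nonnegative at its vector $\gamma$. It is self-conjugate exactly when $\gamma=(\gamma_1,\dots,\gamma_r,-\gamma_r,\dots,-\gamma_1)$, and these vectors form the coroot lattice of type $C_r$. On their span, the affine roots of type $A_{2r-1}$ restrict to those of type $C_r$, with the same heights. So the self-conjugate $(2r,b)$-cores are the points of $Q^\vee$ in the type $C_r$ Sommers region, where all affine roots of height $b$ are nonnegative. This region is $\widehat W$-conjugate to $b\overline{\A_0}$ \cite{Som,Thi}, and hence to $\Sigma_\mu$.
\end{proof}

\begin{remark}
For $s=1$ the last statement is the type $C$ theorem of \cite{AHJ}. In type $F_4$ we have $b(\mu)=1+6\mu(\mathrm{long})+6\mu(\mathrm{short})$ and every coweight lies in $Q^\vee$, so the same two counts are attained for every $b>12$ with $b\equiv1\pmod6$. In types $D$ and $E$ an invariant $\mu$ is constant, and we do not know whether a rational Shi arrangement exists for general $b$.
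\end{remark}

\end{document}
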